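\documentclass{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\T}{^{\top}}
\newcommand{\eps}{\varepsilon}

\title{Exact and Efficient Rank Tests for Adaptively Collected Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study tests for an effect of covariates on a real response when the covariates were chosen, in an unknown way, on the basis of earlier responses. We show that every non-trivial permutation test that ignores the time order can over-reject in this setting, and we characterize the tests that are exact. By ranking each response among the later ones, we construct a statistic that is exactly standard normal under the null hypothesis, for every sample size, error distribution and adaptive design. If the first two empirical moments of the design stabilize, the resulting test attains, for every error density with finite Fisher information, the local power of the best test that knows both the design and the density up to location. Inverting the test gives exact and efficient confidence sets in stochastic regression. An example shows that the stability condition cannot be dropped.
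\end{abstract}

\section{Introduction}

Let $(X_t,Y_t)$, $t=1,\dots,n$, be pairs of covariates and real responses, collected one after another. The covariate $X_t$ may be chosen in the light of everything that happened before time $t$. Formally, there is a filtration $(\Fc_t)_{t=0}^n$ such that $X_t$ is $\Fc_{t-1}$-measurable and $Y_t$ is $\Fc_t$-measurable. We wish to test the hypothesis of no effect,
\[
H_0\colon \text{for some distribution function $F$, each $Y_t$ is independent of $\Fc_{t-1}$ and has distribution $F$.}
\]
We call the mechanism that produces the covariates the design. It could be a bandit algorithm, a physician who reacts to earlier outcomes, or the dynamics of a time series. Neither $F$ nor the design is known. A test is a Borel function $\varphi$ of the observations with values in $[0,1]$, interpreted as the probability of rejection. It is exact at the level $\alpha\in(0,1)$ if
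\begin{equation}\label{eq:exact}
\E_P(\varphi)=\alpha\quad\text{for every $P$ satisfying $H_0$.}
\end{equation}
Applied to residuals, an exact test yields confidence sets with coverage exactly $1-\alpha$ for $\theta\in\R^d$ in the stochastic regression model of \citet{LaiWei1982},
\begin{equation}\label{eq:model}
Y_t=\theta\T X_t+\eps_t,
\end{equation}
where the errors $\eps_t$ satisfy $H_0$. Any intercept is absorbed into $F$.

When the covariates do not depend on the responses, there is a complete classical theory. The exact tests are the permutation tests \citep{LehmannStein1949}, and a single rank test with estimated scores is asymptotically most powerful for every error density with finite Fisher information \citep{Hajek1962}. Under feedback, the available methods need to know the design, or need information on $F$, or are only asymptotically valid, or lose power; see Section \ref{sec:literature}. To our knowledge, it has been open whether exactness and efficiency can be had together when both $F$ and the design are unknown.

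We show that they can. Our tests use the reverse ranks
\begin{equation}\label{eq:plainranks}
\hat F_t(Y_t),\qquad \hat F_t(y)=\frac{1}{n-t+1}\sum_{s=t}^n\ONE(Y_s\le y),
\end{equation}
which compare each response with the later ones. A design can exploit the rank of $Y_t$ among the earlier responses, because it has seen them. It has no information about the rank of $Y_t$ among the later responses, even if it is also told the order statistics of the entire sample. After randomization, the reverse ranks are therefore independent and uniform in a filtration that is larger than that of the data, and in this filtration every design remains predictable.

There are four main results. First, a test that ignores the time order cannot be exact unless it is trivial (Theorem \ref{thm:impossible}). Second, the exact tests are precisely the terminal values of bounded martingales that bet on the reverse ranks (Theorem \ref{thm:class}). These two results concern covariates with finitely many values. Third, any predictably weighted sum of rank scores can be converted into a statistic that is exactly standard normal under $H_0$ (Theorem \ref{thm:normal}). Fourth, with suitable weights and scores this statistic is efficient for every design whose first two empirical moments stabilize (Theorem \ref{thm:efficient}). Without stability our tests remain exact, but Proposition \ref{prop:unstable} shows that any valid test may then have to lose power.

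We use the following notation. We write $x_{1:t}=(x_1,\dots,x_t)$, and $y^{(t,s)}$ is the vector $y\in\R^n$ with entries $t$ and $s$ exchanged. The standard normal distribution function is $\Phi$, its upper $\alpha$-quantile is $z_\alpha$, and $I_d$ is the identity matrix. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the $L^2$-norm of a function with respect to Lebesgue measure. Limits are taken as $n\to\infty$, and limits of random quantities are in probability unless stated otherwise.

\section{Related literature}\label{sec:literature}

If the design is known and can be simulated, randomization tests give finite sample validity \citep{Simon2011,Nair2023}. Rank tests are also exact and efficient in time series models where the regressors are generated from the errors in a specified way \citep{Hallin2003}. Neither approach covers an unknown design.

Under arbitrary feedback, \citet{Campbell1995} obtain exact sign tests when the median of $F$ is known. For an unknown median, \citet{Campbell1997} give conservative bounds. Comparisons within pairs of observations remove the unknown location or distribution \citep{Luger2003,Saha2024}, but discard the information between pairs.

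A second line of work starts from the least squares score. Asymptotic normality for stable designs is due to \citet{LaiWei1982}, and \citet{Hadad2021} and \citet{Khamaru2021} restore it for further designs by reweighting or debiasing. Finite sample confidence sets under a conditional sub-Gaussian assumption are given by \citet{Abbasi2011}, and \citet{Ramdas2026} construct such sets that are efficient relative to the variance-based Gaussian benchmark. These methods allow the error distribution to change over time, which we do not. In return, our coverage is exact without any tail condition, and the error variance is replaced by the inverse Fisher information, which is never larger.

Several of our tools are known. Independence of sequential ranks goes back at least to \citet{Barndorff1963}. We randomize ranks as in conformal testing \citep{Vovk2021} and in \citet{Henzi2024}. Those articles rank each observation among the earlier ones and obtain martingales in a filtration coarser than that of the data, in which an adaptive design need not be predictable. The larger filtration used here is that of sampling without replacement \citep{Kallenberg1988,Waudby2020}. Reverse ranks are conditional probability integral transforms in the sense of \citet{OReilly1973}, and they are a rank analogue of the forward orthogonal deviations of \citet{Arellano1995}. Our normal statistic combines the martingale of \citet{Bass1983} with the idea of spending a fixed amount of variance \citep{LaiSiegmund1983,Fisher1998}. Our score estimator is a variant of the Fourier estimator of \citet{Beran1974}.

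\section{Tests based on reverse ranks}

\subsection{Failure of the classical permutation tests}

In this subsection the covariates lie in a finite set $\Xc$. Complete randomization is the design in which the $X_t$ are independent, uniform on $\Xc$, and independent of the responses. A test is order-invariant if it does not change when the pairs $(X_t,Y_t)$ are permuted. All proofs are given in Appendix \ref{sec:proofs}.

\begin{theorem}\label{thm:impossible}
Let $\Xc$ be finite and let $\varphi$ be order-invariant. Suppose that, under $H_0$ and for every $F$ with a Lebesgue density, the rejection probability equals $\alpha$ under complete randomization and is at most $\alpha$ under every design. Then $\varphi(x,y)=\alpha$ for all $x\in\Xc^n$ and Lebesgue almost all $y\in\R^n$.
\end{theorem}

The permutation $t$-test and the Wilcoxon and Kruskal--Wallis tests, randomized to have size $\alpha$, are order-invariant and non-trivial. Hence each of them over-rejects under some adaptive design. An exact test has to use the order in which the data arrived.

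\subsection{Reverse ranks and the class of exact tests}

Let $U_1,\dots,U_n$ be uniform on $(0,1)$, let $\beta_1,\dots,\beta_n$ be Brownian bridges on $[0,1]$, and let $\xi\sim\mathcal N(0,I_d)$. These auxiliary variables are mutually independent and independent of $\Fc_n$; the bridges and $\xi$ are only needed from Section \ref{sec:normal} on. Define the randomized reverse ranks
\begin{equation}\label{eq:ranks}
R_t=U_t\hat F_t(Y_t)+(1-U_t)\hat F_t(Y_t-).
\end{equation}
With $O$ the vector of order statistics of $Y_1,\dots,Y_n$, put
\[
\Gc_t=\Fc_t\vee\sigma(O,U_1,\beta_1,\dots,U_t,\beta_t),\qquad t=0,\dots,n.
\]

\begin{proposition}\label{prop:ranks}
Assume $H_0$, with arbitrary $F$ and an arbitrary design.
\begin{itemize}
\item[(i)] The conditional distribution function of $Y_t$ given $\Gc_{t-1}$ is $\hat F_t$.
\item[(ii)] The variable $R_t$ is $\Gc_t$-measurable, uniform on $(0,1)$, and independent of $\Gc_{t-1}$.
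\end{itemize}
\end{proposition}

Part (ii) says more than that the $R_t$ are mutually independent. The $\sigma$-field $\Gc_{t-1}$ contains the current covariate, the values of all earlier responses, and the order statistics. A bet on $R_t$ may depend on all of these, and it is still fair. The next result shows that every exact test arises from such bets.

\begin{theorem}\label{thm:class}
Let $\Xc$ be finite. A test $\varphi$ satisfies \eqref{eq:exact} if and only if there are Borel functions $v_t\colon\Xc^t\times\R^n\to[0,1]$, $t=0,\dots,n$, with $v_0=\alpha$ and $v_n=\varphi$, such that $v_t$ is symmetric in $y_{t+1},\dots,y_n$ and
\begin{equation}\label{eq:class}
v_{t-1}(x_{1:t-1},y)=\frac1{n-t+1}\sum_{s=t}^n v_t(x_{1:t},y^{(t,s)})
\end{equation}
for all $t\geq1$, $x_{1:t}\in\Xc^t$ and $y\in\R^n$.
\end{theorem}

Given $\Gc_{t-1}$, the response $Y_t$ is a function of $R_t$, and the right-hand side of \eqref{eq:class} is the average over $R_t$. Theorem \ref{thm:class} is thus the counterpart, for unknown adaptive designs, of the characterization of exact tests as permutation tests.

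\subsection{Constructing an exactly normal statistic}\label{sec:normal}

A score is a continuously differentiable function $J\colon[0,1]\to\R$ with $\int_0^1J=0$ and $\|J\|=1$. We allow $J$ to depend measurably on the order statistics $O$. Let $w_t\in\R^d$ be $\Gc_{t-1}$-measurable weights. The sum $\sum_t w_tJ(R_t)$ has conditionally centered terms, but its distribution depends on the design. To remove this dependence, we interpolate it by a continuous martingale, stop before its variance exceeds $I_d$, and add the missing variance.

By Proposition \ref{prop:ranks}, $B_t(u)=u\Phi^{-1}(R_t)+\beta_t(u)$, $u\in[0,1]$, is a standard Brownian motion independent of $\Gc_{t-1}$. Let
\[
g(u,z)=\int J[\Phi\{z+(1-u)^{1/2}x\}]\,d\Phi(x),\qquad
\tau_t(u)=\int_0^u[\partial_zg\{r,B_t(r)\}]^2\,dr,
\]
so that $g(0,0)=0$ and $g\{1,B_t(1)\}=J(R_t)$. For $s=t-1+u$ with $u\in[0,1]$, define
\[
M(s)=\sum_{j<t}w_jJ(R_j)+w_t\,g\{u,B_t(u)\},\qquad
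A(s)=\sum_{j<t}w_jw_j\T\tau_j(1)+w_tw_t\T\tau_t(u).
\]
Let $\sigma$ be the first $s\in[0,n]$ at which the largest eigenvalue of $A(s)$ equals one, with $\sigma=n$ if there is no such $s$. Our test statistic is
\begin{equation}\label{eq:W}
W=M(\sigma)+\{I_d-A(\sigma)\}^{1/2}\xi.
\end{equation}

\begin{theorem}\label{thm:normal}
Under $H_0$, the statistic $W$ has distribution $\mathcal N(0,I_d)$, for every $n$, every $F$ and every design. It is independent of $\Gc_0$. If $w_1=\dots=w_m=0$, it is independent of $\Gc_m$.
\end{theorem}

\begin{remark}[Randomization]
Some external randomization is unavoidable in \eqref{eq:exact}, because $H_0$ contains distributions under which the data are constant. In the setting of Theorem \ref{thm:efficient} below, its effect on $W$ vanishes asymptotically.
\end{remark}

\subsection{Power}\label{sec:power}

We first give a version of H\'ajek's representation of linear rank statistics that holds under feedback. The weights, the score and the design may depend on $n$.

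\begin{proposition}\label{prop:hajek}
Assume $H_0$ with a fixed continuous $F$. Suppose that $\sum_t\|w_t\|^2=O_p(1)$, $\max_t\|w_t\|\to0$, and $\|J-J_0\|\to0$ for a fixed $J_0\in L^2[0,1]$. Then
\[
\sum_{t=1}^nw_tJ(R_t)=\sum_{t=1}^n(w_t-c_t)J_0\{F(Y_t)\}+o_p(1),\qquad c_t=\sum_{s=1}^t\frac{w_s}{n-s+1}.
\]
\end{proposition}

The correction $c_t$ is the effect of not knowing $F$. It is negligible if the weights are nearly centered over long stretches of time, and we now choose weights with this property.

Consider model \eqref{eq:model} and a hypothesized value $\theta$. We apply the construction to the residuals $\eps_t=Y_t-\theta\T X_t$ in place of $Y_t$. Let $m=\lceil n^{1/2}\rceil$, and let $\hat\mu$ and $\hat V$ be the empirical mean and covariance matrix of $X_1,\dots,X_m$, with $\hat V$ replaced by $I_d$ if it is singular. The weights are
\begin{equation}\label{eq:weights}
w_t=n^{-1/2}\hat V^{-1/2}(X_t-\hat\mu)\ONE(t>m).
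\end{equation}
For the score, let $e_k(u)=2^{1/2}\cos(\pi ku)$, $L=\lceil n^{1/8}\rceil$ and $b=n^{-1/4}$, and recall that $\hat F_1$ is the empirical distribution function of all $n$ residuals. Put
\begin{equation}\label{eq:score}
\hat a_k=\frac1{nb}\sum_{t=1}^ne_k\{\hat F_1(\eps_t+b)\},\qquad
J=\Big(\sum_{k=1}^L\hat a_k^2\Big)^{-1/2}\sum_{k=1}^L\hat a_ke_k,
\end{equation}
with $J=e_1$ if all $\hat a_k$ vanish. This score depends only on the order statistics, so it needs no sample splitting. We write $W(\theta)$ for the resulting statistic \eqref{eq:W}.

For the analysis of power, a design is a sequence of Markov kernels that give the distribution of $X_t$ given $(X_s,Y_s)_{s<t}$. It is the same under the null hypothesis and the alternatives. Let $f$ be an absolutely continuous density with Fisher information $\Ic=\int\ell^2f<\infty$, where $\ell=-f'/f$. Denote by $P_{h,\kappa}$ the distribution of the data and the auxiliary variables when the coefficient is $\theta+n^{-1/2}h$ and the error density is $f(\cdot-n^{-1/2}\kappa)$. Both $\theta$ and the design may depend on $n$. We call the design stable if there are $\mu\in\R^d$ and a positive definite matrix $V$ such that, under $P_{0,0}$,
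\begin{equation}\label{eq:stable}
\frac1k\sum_{t=1}^kX_t\to\mu,\qquad\frac1k\sum_{t=1}^k(X_t-\mu)(X_t-\mu)\T\to V
\end{equation}
for $k=m$ and for $k=\lfloor un\rfloor$ with any fixed $u\in(0,1]$. No rate of convergence is required, and the test does not use $\mu$, $V$ or $f$.

\begin{theorem}\label{thm:efficient}
Let $\Ic<\infty$ and let the design be stable.
\begin{itemize}
\item[(i)] Under $P_{0,0}$,
\[
W(\theta)=(n\Ic V)^{-1/2}\sum_{t=1}^n(X_t-\mu)\ell(\eps_t)+o_p(1).
\]
\item[(ii)] For all $h\in\R^d$ and $\kappa\in\R$, the statistic $W(\theta)$ converges in distribution to $\mathcal N\{(\Ic V)^{1/2}h,I_d\}$ under $P_{h,\kappa}$.
\item[(iii)] Let $\varphi_n$ be any tests, possibly depending on $f$ and on the design, with $\limsup_n\E_{P_{0,\kappa}}(\varphi_n)\le\alpha$ for all $\kappa$. Then, for every $h\neq0$,
\[
\limsup_n\E_{P_{h,0}}(\varphi_n)\le\Phi\{(\Ic\,h\T Vh)^{1/2}-z_\alpha\}.
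\]
\end{itemize}
\end{theorem}

Together with Theorem \ref{thm:normal}, this answers the question from the Introduction. Let $c_\alpha$ be the upper $\alpha$-quantile of the $\chi^2_d$ distribution.

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(i)] For $h\ne0$, the test that rejects when $h\T\hat V^{1/2}W(\theta)>z_\alpha(h\T\hat Vh)^{1/2}$ is exact. Under the assumptions of Theorem \ref{thm:efficient}, its power under $P_{h,0}$ converges to the bound in part (iii) of that theorem.
\item[(ii)] The set $C=\{\theta'\in\R^d\colon\|W(\theta')\|^2\le c_\alpha\}$ contains the true coefficient with probability exactly $1-\alpha$, for every $n$, every $F$ and every design. Under the assumptions of Theorem \ref{thm:efficient},
\[
P_{0,0}(\theta+n^{-1/2}h\in C)\to P\{\|\xi+(\Ic V)^{1/2}h\|^2\le c_\alpha\},\qquad h\in\R^d.
\]
\end{itemize}
\end{corollary}

For $d=1$, the test in (i) depends only on the sign of $h$. The limit in (ii) is that of the Wald ellipsoid with the efficient covariance matrix $(n\Ic V)^{-1}$.

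\begin{remark}[Comparison with least squares]
Least squares has asymptotic covariance matrix $\mathrm{var}(\eps_1)(nV)^{-1}$. The relative efficiency of our test is therefore $\Ic\,\mathrm{var}(\eps_1)\ge1$, with equality only for normal errors. It equals two for Laplace errors and for $t$-distributed errors with three degrees of freedom. Theorem \ref{thm:efficient} also covers errors without a mean, such as Cauchy errors.
\end{remark}

Some restriction on the design is needed for efficiency, whichever test is used. Let $d=1$, let $n$ be even, and let the errors be standard normal. Consider the design $D$ in which $X_1,\dots,X_{n/2}$ are independent random signs, after which a fair coin decides whether the remaining covariates are independent random signs or all zero. Let $\pi^*$ be the power under $D$ of the most powerful level $\alpha$ test of $\theta=0$ against $\theta=n^{-1/2}$.

\begin{proposition}\label{prop:unstable}
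The power $\pi^*$ does not depend on $n$. There is $\eta>0$, depending only on $\alpha$, such that every test with rejection probability at most $\alpha$ under $H_0$ has power at most $\pi^*-\eta$ under $D$ at $\theta=n^{-1/2}$.
\end{proposition}

Since $n^{-1}\sum_tX_t\to0$ under $D$, the most powerful test keeps its asymptotic level when the errors are shifted by $n^{-1/2}\kappa$. It is thus one of the competitors allowed in Theorem \ref{thm:efficient}~(iii), and no test that is valid for all designs can match it.

\subsection{Practical aspects and extensions}

The reverse ranks can be computed in $O\{n\log(n)\}$ operations by one backward pass through the data. For a general score, $W$ is a functional of simulated Brownian paths. A simpler version uses the normal score $J=\Phi^{-1}$. Then $g(u,z)=z$ and $\tau_t(u)=u$, the proof of Theorem \ref{thm:normal} applies unchanged, and at most one value of one bridge has to be simulated.

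The sample size must be fixed in advance, but the method can be applied batch by batch. The statistic of each batch is independent of the entire past by Theorem \ref{thm:normal}, so these statistics are independent and standard normal under $H_0$. Group sequential boundaries computed for normal data with known variance are then exact for every $F$ and every design.

The order statistics can also be replaced by another sufficient statistic. Suppose the null hypothesis states that the conditional distribution of $Y_t$ given $\Fc_{t-1}$ depends only on $Y_{1:t-1}$, and that the conditional distribution of $Y_{1:n}$ given some statistic $O$ is known. Then $Y_{t:n}$ and $\Fc_{t-1}$ are conditionally independent given $Y_{1:t-1}$. The distribution of $Y_t$ given $\Gc_{t-1}$ is therefore its known distribution given $(Y_{1:t-1},O)$. With this in place of $\hat F_t$, Proposition \ref{prop:ranks} and Theorem \ref{thm:normal} continue to hold. For a finite Markov chain with unknown transition matrix, $O$ consists of the initial state and the transition counts, and one obtains exact tests of Granger non-causality under arbitrary feedback. We make no claim of efficiency for this extension.

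Finally, Corollary \ref{cor:main} concerns the whole vector $\theta$. Projections of $C$ give valid confidence sets for single coordinates, but these are conservative.

\section{Examples}

\subsection{Adaptive trials}

In a trial with $d+1$ arms, let $X_t\in\{0,1\}^d$ indicate the arm of patient $t$, with $X_t=0$ for the control arm. Rejecting when $\|W(0)\|^2>c_\alpha$ gives an exact test of the equality of all response distributions, whether these are discrete or continuous. The allocation may be deterministic, and the rule need not have been recorded. If the allocation proportions converge to positive constants as patients accrue, the design is stable. With two arms, limiting proportions $p$ and $1-p$, and a shift $n^{-1/2}h>0$, the one-sided test has limiting power $\Phi[h\{\Ic p(1-p)\}^{1/2}-z_\alpha]$. This is also the best power in a non-adaptive trial with the same proportions and an error density known up to location.

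\subsection{Autoregression and closed-loop systems}

Let $X_t$ consist of lagged responses and of inputs set by an unknown controller. The set $C$ has exact coverage for every value of $\theta$, including values with unit or explosive roots. For a causal autoregression with fixed initial values and errors of finite variance and finite Fisher information, \eqref{eq:stable} follows from the ergodic theorem, so $C$ is also efficient. Similarly, $W(0)$ gives an exact test of the hypothesis that asset returns are identically distributed and independent of the past. This holds however persistent the predictors are, and however strongly they respond to earlier returns.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:impossible}}
\begin{proof}
We use the completeness of the order statistics \citep[Section 4.3]{Lehmann2005}: a bounded symmetric function on $\R^n$ with mean zero under $F^{\otimes n}$ for every $F$ with a Lebesgue density vanishes almost everywhere.

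Complete randomization is a mixture, with positive weights, of the fixed designs $x\in\Xc^n$. Each of these has rejection probability at most $\alpha$, and hence exactly $\alpha$. Fix $x_{1:n-1}$ and $a,a'\in\Xc$, and put
\[
\Delta(y)=\varphi\{(x_{1:n-1},a),y\}-\varphi\{(x_{1:n-1},a'),y\}.
\]
For a Borel set $S\subseteq\R^{n-1}$, consider the design that starts with $x_{1:n-1}$ and then chooses $a$ if $Y_{1:n-1}\in S$ and $a'$ otherwise. Consider also the design with $a$ and $a'$ exchanged. Their rejection probabilities are $\alpha\pm\E\{\Delta(Y_{1:n})\ONE(Y_{1:n-1}\in S)\}$, so this expectation is zero for every density. By completeness,
\[
\sum_\pi\Delta(y_{\pi(1)},\dots,y_{\pi(n)})\ONE\{(y_{\pi(1)},\dots,y_{\pi(n-1)})\in S\}=0
\]
for almost all $y$, where the sum is over all permutations.

Take for $S$ a product of $n-1$ pairwise disjoint intervals with rational endpoints. If $y_{1:n-1}\in S$ and $y_n$ lies in none of the intervals, only the identity contributes to the sum. Countably many sets of this form cover all $y$ with distinct entries, so $\Delta=0$ almost everywhere.

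Thus $\varphi$ does not depend on $x_n$ for almost all $y$. By order-invariance it does not depend on any $x_t$. It therefore agrees almost everywhere with a symmetric function of $y$, whose mean is $\alpha$ for every density. Completeness gives $\varphi=\alpha$ almost everywhere.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ranks}}
\begin{proof}
Let $\mathcal A$ be generated by $\Fc_{t-1}$ and $(U_s,\beta_s)_{s<t}$. Successive conditioning shows that $Y_t,\dots,Y_n$ are independent with distribution $F$, and jointly independent of $\mathcal A$. Since $Y_{1:t-1}$ is $\mathcal A$-measurable, $\Gc_{t-1}$ is generated by $\mathcal A$ and the order statistics of $Y_t,\dots,Y_n$. In particular, $\hat F_t$ is $\Gc_{t-1}$-measurable.

For a bounded $\Gc_{t-1}$-measurable $G$ and $s\ge t$, exchanging $Y_t$ and $Y_s$ gives $\E\{G\ONE(Y_t\le y)\}=\E\{G\ONE(Y_s\le y)\}$. Averaging over $s$ proves (i).

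Given $\Gc_{t-1}$, the response $Y_t$ equals an atom $y$ of $\hat F_t$ with probability $\hat F_t(y)-\hat F_t(y-)$, and in that case $R_t$ is uniform between $\hat F_t(y-)$ and $\hat F_t(y)$. These intervals partition $(0,1)$ up to their endpoints, so $R_t$ is conditionally uniform. It is a function of $\hat F_t$, $Y_t$ and $U_t$, which proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}
\begin{proof}
Suppose that the functions $v_t$ exist. By symmetry, $v_t(X_{1:t},Y_{1:n})$ is a function of $X_{1:t}$, $Y_{1:t}$ and $O$. By Proposition \ref{prop:ranks} (i) and \eqref{eq:class}, it is a $(\Gc_t)$-martingale under $H_0$. Hence $\E_P(\varphi)=v_0=\alpha$.

Conversely, let $\varphi$ be exact. Write $(\Pi_tv)(x_{1:t},y)=(n-t+1)^{-1}\sum_{s\ge t}v(x_{1:t},y^{(t,s)})$. If $v$ is symmetric in $y_{t+1},\dots,y_n$, then $\Pi_tv$ is its average over all permutations of $y_t,\dots,y_n$, and so is symmetric in these entries. Define $v_n=u_n=\varphi$ and, recursively,
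\[
v_{t-1}=\max_{x_t\in\Xc}\Pi_tv_t,\qquad u_{t-1}=\min_{x_t\in\Xc}\Pi_tu_t.
\]
These are Borel functions with values in $[0,1]$ and with the required symmetry, and $u_t\le v_t$.

We claim that $v_0=u_0=\alpha$. Fix $y\in\R^n$ and a deterministic design. Let $F$ put masses $p_1,\dots,p_k$ on the distinct entries of $y$. The rejection probability is a linear combination of the multinomial probabilities of the possible count vectors, and its coefficients are the conditional rejection probabilities given the counts. These coefficients do not depend on $p$, and the multinomial probabilities are linearly independent functions of $p$ that sum to one. Exactness therefore forces every coefficient to equal $\alpha$. Thus every deterministic design has rejection probability $\alpha$ when $Y_{1:n}$ is a uniformly random rearrangement of $y$.

Now keep $y$ fixed. On rearrangements $y'$ of $y$, the function $\Pi_tv_t(x_{1:t},y')$ depends on $y'$ only through $y'_{1:t-1}$. Choosing a maximizing $x_t$ at each step therefore defines a deterministic design, which we extend arbitrarily to other histories. By backward induction, its rejection probability under a uniformly random rearrangement of $y$ is $v_0(y)$. Hence $v_0(y)=\alpha$, and the same argument with minima gives $u_0(y)=\alpha$.

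For every $x_t$ we have $v_{t-1}\ge\Pi_tv_t\ge\Pi_tu_t\ge u_{t-1}$. If $v_{t-1}=u_{t-1}$, then \eqref{eq:class} holds and $\Pi_t(v_t-u_t)=0$. Since $v_t-u_t\ge0$ and the average $\Pi_t$ includes the term $s=t$, it follows that $v_t=u_t$. Induction on $t$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:normal}}
\begin{proof}
For $s=t-1+u$ with $u\in[0,1)$, let $\Hc_s=\Gc_{t-1}\vee\sigma\{B_t(r)\colon r\le u\}$, and let $\Hc_n=\Gc_n$. Each $B_t$ is $\Gc_t$-measurable and is a Brownian motion independent of $\Gc_{t-1}$. Hence $(\Hc_s)$ is a filtration, and the concatenation of $B_1,\dots,B_n$ is an $(\Hc_s)$-Brownian motion.

The function $g$ is $\Gc_0$-measurable, solves $\partial_ug+\partial_z^2g/2=0$ for $u<1$, and satisfies $|\partial_zg|\le\sup|J'|$. By It\^o's formula,
\begin{equation}\label{eq:ito}
g\{u,B_t(u)\}=\int_0^u\partial_zg\{r,B_t(r)\}\,dB_t(r),\qquad u\in[0,1].
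\end{equation}
Thus $M$ is a continuous local martingale with quadratic variation $A$. Since $A$ is continuous, $\sigma$ is a stopping time and $I_d-A(s\wedge\sigma)$ is positive semidefinite. For $a\in\R^d$, the process
\[
N(s)=\exp\{ia\T M(s\wedge\sigma)+a\T A(s\wedge\sigma)a/2\}
\]
is a local martingale bounded in modulus by $\exp(\|a\|^2/2)$, and hence a martingale.

Suppose that $w_1=\dots=w_m=0$, where $m=0$ is allowed. Then $\E\{N(n)\mid\Gc_m\}=N(m)=1$. Because $\xi$ is independent of $\Gc_n$,
\[
\E\{\exp(ia\T W)\mid\Gc_n\}=N(n)\exp(-\|a\|^2/2).
\]
Therefore $\E\{\exp(ia\T W)\mid\Gc_m\}=\exp(-\|a\|^2/2)$ for every $a$, which proves the theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hajek}}

We repeatedly use two standard inequalities. Let $\zeta_t$ be adapted to a filtration, write $\E_{t-1}$ for the conditional expectation given the past, and let $x,\gamma>0$. Then
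\begin{align}
P\Big(\sum_t\zeta_t\ge x\Big)&\le\frac\gamma x+P\Big(\sum_t\E_{t-1}\zeta_t>\gamma\Big)&&\text{if }\zeta_t\ge0,\label{eq:first}\\
P\Big(\Big\|\sum_t\zeta_t\Big\|\ge x\Big)&\le\frac\gamma{x^2}+P\Big(\sum_t\E_{t-1}\|\zeta_t\|^2>\gamma\Big)&&\text{if }\E_{t-1}\zeta_t=0.\label{eq:second}
\end{align}
Both follow from Markov's inequality after stopping just before the predictable sum exceeds $\gamma$. The analogue of \eqref{eq:second} holds for continuous local martingales, with the trace of the quadratic variation as the predictable sum.

\begin{proof}[Proof of Proposition \ref{prop:hajek}]
The variables $T_t=F(Y_t)$ are independent and uniform. By Proposition \ref{prop:ranks},
\[
\bar J_t=\frac1{n-t+1}\sum_{s=t}^nJ_0(T_s)=\E\{J_0(T_t)\mid\Gc_{t-1}\},
\]
and $\zeta_t=J(R_t)-J_0(T_t)+\bar J_t$ has conditional mean zero given $\Gc_{t-1}$. Changing the order of summation gives $\sum_tw_t\bar J_t=\sum_tc_tJ_0(T_t)$. It therefore suffices to show that $\sum_tw_t\zeta_t\to0$.

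Fix $\eta>0$ and a function $\tilde J$ with Lipschitz constant $K$ and $\|\tilde J-J_0\|\le\eta$. Put
\[
D_t=\sup_y|\hat F_t(y)-F(y)|,\qquad Q_t^2=\frac1{n-t+1}\sum_{s=t}^n\{\tilde J(T_s)-J_0(T_s)\}^2.
\]
Both are $\Gc_{t-1}$-measurable, and $|R_t-T_t|\le D_t$ because $F$ is continuous. Proposition \ref{prop:ranks} and Minkowski's inequality give
\[
\{\E(\zeta_t^2\mid\Gc_{t-1})\}^{1/2}\le\big(\E[\{J(R_t)-J_0(T_t)\}^2\mid\Gc_{t-1}]\big)^{1/2}\le\|J-\tilde J\|+KD_t+Q_t.
\]
Apply the Glivenko--Cantelli theorem and the strong law of large numbers to the reversed sequence $Y_n,Y_{n-1},\dots$. They yield an integer $k$, not depending on $n$, such that with probability at least $1-\eta$ we have $KD_t+Q_t\le2\eta$ for all $t\le n-k$. Also, $\|J-\tilde J\|\le2\eta$ with probability tending to one. By \eqref{eq:second} with $\gamma=16\eta$,
\[
\limsup_nP\Big(\Big\|\sum_{t\le n-k}w_t\zeta_t\Big\|\ge x\Big)\le\frac{16\eta}{x^2}+\eta+\limsup_nP\Big(\sum_t\|w_t\|^2>1/\eta\Big).
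\]
The last $k$ terms of $\sum_t w_t\zeta_t$ are $o_p(1)$, since $\max_t\|w_t\|\to0$ and $\E|\zeta_t|\le3$. Letting $\eta\to0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:efficient}}

Unless stated otherwise, we work under $P_{0,0}$. Let $q=f^{1/2}$. Finite Fisher information implies that $q$ is absolutely continuous, with $\ell=-2q'/q$ on $\{f>0\}$ and $\|q'\|^2=\Ic/4$, and that $\E\{\ell(\eps_t)\}=0$. The difference quotients $q_\delta=\{q(\cdot-\delta)-q\}/\delta$ are averages of translates of $-q'$, so
\begin{equation}\label{eq:dqm}
\|q_\delta\|^2\le\Ic/4,\qquad\|q_\delta+q'\|\to0\quad(\delta\to0).
\end{equation}
Define $J_0=\Ic^{-1/2}\ell\circ F^{-1}$. This function has integral zero and norm one, and $J_0\{F(\eps_t)\}=\Ic^{-1/2}\ell(\eps_t)$ almost surely. Put $Z_t=n^{-1/2}V^{-1/2}(X_t-\mu)$.

\begin{lemma}\label{lem:score}
The score \eqref{eq:score} satisfies $\|J-J_0\|\to0$.
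\end{lemma}
\begin{proof}
The functions $e_k$, $k\ge1$, form an orthonormal basis of the centered functions in $L^2[0,1]$, and the functions $\psi_k=q\,(e_k\circ F)$ are orthonormal in $L^2(\R)$. Hence $\Ic^{1/2}J_0=\sum_ka_ke_k$ with $a_k=\langle-2q',\psi_k\rangle$. Let
\[
\bar a_k=\frac1b\int e_k\{F(y+b)\}f(y)\,dy=\int e_k\{F(y)\}\frac{f(y-b)-f(y)}b\,dy.
\]
Since $\{f(\cdot-b)-f\}/b=2qq_b+bq_b^2$, we have $|\bar a_k-\langle2q_b,\psi_k\rangle|\le b\Ic$ by \eqref{eq:dqm}.

The function $e_k$ has Lipschitz constant $2^{1/2}\pi k$ and total variation $2^{3/2}k$. Replacing $\hat F_1$ by $F$, first in the integrand and then in the integrating measure, gives $|\hat a_k-\bar a_k|\le8kD_1/b$, where $D_1=\sup|\hat F_1-F|=O_p(n^{-1/2})$. By Bessel's inequality,
\[
\Big\|\sum_{k=1}^L\hat a_ke_k-\Ic^{1/2}J_0\Big\|\le\frac{8L^{3/2}D_1}b+L^{1/2}b\Ic+2\|q_b+q'\|+\Big(\sum_{k>L}a_k^2\Big)^{1/2}.
\]
The first term is $O_p(n^{-1/16})$, and the others tend to zero. As $\Ic>0$, normalizing gives the claim.
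\end{proof}

\begin{lemma}\label{lem:weights}
For each $u\in(0,1]$,
\begin{equation}\label{eq:Z}
\sum_{t\le un}Z_tZ_t\T\to uI_d,\qquad\max_t\|Z_t\|\to0,\qquad n^{-1/2}\max_{k\le n}\Big\|\sum_{t\le k}Z_t\Big\|\to0.
\end{equation}
Moreover, the weights \eqref{eq:weights} satisfy $\sum_t\|w_t-Z_t\|^2\to0$ and $\sum_t\|c_t\|^2\to0$.
\end{lemma}
\begin{proof}
The first limit is part of \eqref{eq:stable}, as is $n^{-1/2}\sum_{t\le un}Z_t\to0$ for fixed $u$. Split $\{1,\dots,n\}$ into $K$ blocks with endpoints $\lfloor jn/K\rfloor$. The sum of $\|Z_t\|^2$ over each block tends to $d/K$. This bounds $\max_t\|Z_t\|^2$ by $d/K+o_p(1)$. By the Cauchy--Schwarz inequality, it also bounds every partial sum within a block, divided by $n^{1/2}$, by $d^{1/2}/K+o_p(1)$. Since $K$ is arbitrary, \eqref{eq:Z} follows.

By \eqref{eq:stable} with $k=m$, we have $\hat\mu\to\mu$, $\hat V\to V$ and $\sum_{t\le m}\|Z_t\|^2=O_p(m/n)$. For $t>m$,
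\[
w_t-Z_t=(\hat V^{-1/2}V^{1/2}-I_d)Z_t+n^{-1/2}\hat V^{-1/2}(\mu-\hat\mu).
\]
Hence $\sum_t\|w_t-Z_t\|^2\to0$.

The linear map $(w_t)\mapsto(c_t)$ is the adjoint of the averaging map $(a_t)\mapsto\{(n-t+1)^{-1}\sum_{s\ge t}a_s\}$. By Hardy's inequality, its operator norm on square-summable sequences is at most two. We may therefore replace $w_t$ by $Z_t$ in the definition of $c_t$. Fix $\eta\in(0,1)$ and write $c_t=c_t'+c_t''$, where $c_t'$ collects the terms with $s\le(1-\eta)n$. Then
\[
\sum_t\|c_t''\|^2\le4\sum_{s>(1-\eta)n}\|Z_s\|^2\to4\eta d.
\]
The coefficients $1/(n-s+1)$ in $c_t'$ increase in $s$ and are at most $1/(\eta n)$. Summation by parts and \eqref{eq:Z} give
\[
\max_t\|c_t'\|\le\frac2{\eta n}\max_{k\le n}\Big\|\sum_{s\le k}Z_s\Big\|=o_p(n^{-1/2}).
\]
Thus $\sum_t\|c_t'\|^2\to0$, and the claim follows as $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:stop}
We have $W(\theta)=\sum_tw_tJ(R_t)+o_p(1)$.
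\end{lemma}
\begin{proof}
By Lemma \ref{lem:weights}, $\sum_{t\le un}w_tw_t\T\to uI_d$ and $\max_t\|w_t\|\to0$. Fix $\eta>0$ and a deterministic score $\tilde J$ with $\|\tilde J-J_0\|\le\eta$. Let $\tilde g$ and $\tilde\tau_t$ be defined as $g$ and $\tau_t$, with $\tilde J$ in place of $J$. By \eqref{eq:ito} and the It\^o isometry, $\tau_t(1)$ and $\tilde\tau_t(1)$ have conditional mean one given $\Gc_{t-1}$, and
\[
\E\Big(\int_0^1[\partial_z(g-\tilde g)\{r,B_t(r)\}]^2\,dr\ \Big|\ \Gc_{t-1}\Big)=\|J-\tilde J\|^2.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:score},
\[
\E\{|\tau_t(1)-\tilde\tau_t(1)|\mid\Gc_{t-1}\}\le2\|J-\tilde J\|\le2\eta+o_p(1).
\]
The variables $\tilde\tau_t(1)$ are uniformly bounded and $\sum_t\|w_t\|^4\to0$, so \eqref{eq:second} gives $\sum_{t\le un}w_tw_t\T\{\tilde\tau_t(1)-1\}\to0$. Applying \eqref{eq:first} to $\|w_t\|^2|\tau_t(1)-\tilde\tau_t(1)|$ and letting $\eta\to0$, we obtain
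\[
A(\lfloor un\rfloor)\to uI_d,\qquad u\in(0,1].
\]
For each $u<1$, we therefore have $\sigma\ge\lfloor un\rfloor$ with probability tending to one. On that event, $A(\sigma)$ lies between $A(\lfloor un\rfloor)$ and $I_d$ in the semidefinite order. Hence $A(\sigma)\to I_d$, and the second term of \eqref{eq:W} is $o_p(1)$. The local martingale $M(s)-M(s\wedge\sigma)$ has total quadratic variation $A(n)-A(\sigma)\to0$, so $M(n)-M(\sigma)\to0$. Since $M(n)=\sum_tw_tJ(R_t)$, the lemma follows.
\end{proof}

The next lemma is a standard form of local asymptotic normality; see \citet{Swensen1985} for the argument in the autoregressive case.

\begin{lemma}\label{lem:lan}
Let $\delta_t=n^{-1/2}(h\T X_t+\kappa)$ and $\nu=h\T Vh+(h\T\mu+\kappa)^2$. The log likelihood ratio of $P_{h,\kappa}$ with respect to $P_{0,0}$ satisfies
\[
\Lambda_{h,\kappa}=\sum_{t=1}^n\delta_t\ell(\eps_t)-\Ic\nu/2+o_p(1).
\]
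\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:delta}
\delta_t=h\T V^{1/2}Z_t+n^{-1/2}(h\T\mu+\kappa),
\end{equation}
so $\sum_t\delta_t^2\to\nu$ and $\max_t|\delta_t|\to0$ by \eqref{eq:Z}. The design cancels from the likelihood ratio, and $\Lambda_{h,\kappa}=2\sum_t\log(1+\zeta_t)$ with $\zeta_t=q(\eps_t-\delta_t)/q(\eps_t)-1$. Put $\rho_t=\zeta_t-\delta_t\ell(\eps_t)/2$. For $\delta_t\neq0$,
\[
\E(\rho_t^2\mid\Fc_{t-1})\le\delta_t^2\|q_{\delta_t}+q'\|^2,\qquad
\E(\rho_t\mid\Fc_{t-1})=-\delta_t^2\|q_{\delta_t}\|^2/2,
\]
and $\rho_t=0$ if $\delta_t=0$. By \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:dqm}, it follows that $\sum_t\rho_t^2\to0$ and $\sum_t\rho_t\to-\Ic\nu/8$.

Next, split $\ell^2$ into $\ell^2\ONE(|\ell|\le K)$ and the remainder. Apply \eqref{eq:second} to the centered first part and \eqref{eq:first} to the remainder, and let $K\to\infty$. This gives $\sum_t\delta_t^2\ell(\eps_t)^2\to\Ic\nu$ and $\max_t|\delta_t\ell(\eps_t)|\to0$. Consequently $\sum_t\zeta_t^2\to\Ic\nu/4$ and $\max_t|\zeta_t|\to0$. A Taylor expansion now yields
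\[
\Lambda_{h,\kappa}=2\sum_t\zeta_t-\sum_t\zeta_t^2+o_p(1)=\sum_t\delta_t\ell(\eps_t)-\Ic\nu/4-\Ic\nu/4+o_p(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:efficient}]
By Lemmas \ref{lem:score}--\ref{lem:stop} and Proposition \ref{prop:hajek},
\[
W(\theta)=\Ic^{-1/2}\sum_t(w_t-c_t)\ell(\eps_t)+o_p(1).
\]
The vectors $w_t-c_t-Z_t$ are $\Fc_{t-1}$-measurable, and the sum of their squared norms tends to zero by Lemma \ref{lem:weights}. Inequality \eqref{eq:second}, now in the filtration $(\Fc_t)$, shows that $w_t-c_t$ may be replaced by $Z_t$. This is (i).

For (ii), \eqref{eq:Z} and \eqref{eq:delta} give $\sum_tZ_t\delta_t\to V^{1/2}h$. The martingale differences $(Z_t,\delta_t)\ell(\eps_t)$ thus have conditional covariances whose sum converges to a constant matrix. They satisfy the conditional Lindeberg condition, because $\max_t(\|Z_t\|+|\delta_t|)\to0$. By the martingale central limit theorem \citep[Corollary 3.1]{Hall1980}, applied after stopping when the sum of conditional variances becomes large, $\{W(\theta),\Lambda_{h,\kappa}\}$ is asymptotically jointly normal. The limiting marginals are $\mathcal N(0,I_d)$ and $\mathcal N(-\Ic\nu/2,\Ic\nu)$, and the limiting covariance is $(\Ic V)^{1/2}h$. By Le Cam's first and third lemmas \citep[Chapter 6]{vanderVaart1998}, $P_{h,\kappa}$ and $P_{0,0}$ are mutually contiguous, and (ii) holds.

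For (iii), take $\kappa=h\T\mu$ and put $\lambda^2=\Ic\,h\T Vh$. By contiguity, Lemma \ref{lem:lan}, \eqref{eq:delta} and (i), the log likelihood ratio of $P_{h,0}$ with respect to $P_{0,\kappa}$ is
\[
\Lambda=\Lambda_{h,0}-\Lambda_{0,\kappa}+o_p(1)=h\T(\Ic V)^{1/2}W(\theta)-\lambda^2/2+o_p(1).
\]
By (ii), $\Lambda$ converges in distribution to $\mathcal N(-\lambda^2/2,\lambda^2)$ under $P_{0,\kappa}$ and to $\mathcal N(\lambda^2/2,\lambda^2)$ under $P_{h,0}$. For any constant $c$, the Neyman--Pearson inequality states that
\[
\E_{P_{h,0}}(\varphi_n)-e^c\,\E_{P_{0,\kappa}}(\varphi_n)\le P_{h,0}(\Lambda>c)-e^cP_{0,\kappa}(\Lambda>c).
\]
With $c=\lambda z_\alpha-\lambda^2/2$, the right-hand side tends to $\Phi(\lambda-z_\alpha)-e^c\alpha$, which proves (iii).
\end{proof}

\subsection{Proof of Corollary \ref{cor:main}}
\begin{proof}
At the true coefficient, the residuals satisfy $H_0$. By Theorem \ref{thm:normal}, $W(\theta)$ is standard normal and independent of the $\Gc_m$-measurable matrix $\hat V$. This gives both statements on exactness. The limiting power in (i) follows from Theorem \ref{thm:efficient} (ii), since $\hat V\to V$ under $P_{h,0}$ by contiguity.

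Contiguity also shows that \eqref{eq:stable} holds under $P_{h,0}$. We may therefore apply Theorem \ref{thm:efficient} (ii) with $\theta+n^{-1/2}h$ in place of $\theta$ and with local parameter $-h$. It shows that $W(\theta+n^{-1/2}h)$ converges in distribution to $\mathcal N\{-(\Ic V)^{1/2}h,I_d\}$ under $P_{0,0}$, which gives the limit in (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:unstable}}
\begin{proof}
Let $\omega_1,\dots,\omega_n$ be independent random signs, and let $\zeta\in\{0,1\}$ be the coin. Then $X_t=\omega_t$ for $t\le n/2$ and $X_t=\zeta\omega_t$ for $t>n/2$. Let $S_1$ and $S_2$ be the sums of $n^{-1/2}\omega_tY_t$ over the first and the second half of the sample. The log likelihood ratio is
\[
\Lambda=S_1-1/4+\zeta(S_2-1/4).
\]
Write $P$ and $\E$ for probability and expectation under $D$ and $\theta=0$. The variables $S_1$, $S_2$ and $\zeta$ are independent, and $S_1,S_2\sim\mathcal N(0,1/2)$. So $\Lambda$ has a continuous distribution that does not depend on $n$. The most powerful test is $\varphi^*=\ONE(\Lambda>c)$, and neither $c$ nor $\pi^*=\E(\varphi^*e^\Lambda)$ depends on $n$.

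Let $E_0=\{S_1-1/4>c\}$ and $E_1=\{S_1+S_2-1/2>c\}$, so that $\alpha=\{P(E_0)+P(E_1)\}/2$. Consider the adaptive design $D'$ that sets $\zeta=0$ on $E_0$ and $\zeta=1$ otherwise. Under $D'$ and $\theta=0$, the test $\varphi^*$ rejects with probability $\alpha'=P(E_0\cup E_1)>\alpha$. The null distribution under $D'$ has density at most two with respect to $P$. Hence a test $\varphi$ of level $\alpha$ under $H_0$ satisfies $\E|\varphi^*-\varphi|\ge(\alpha'-\alpha)/2$.

Choose $\gamma>0$ with $P(|e^\Lambda-e^c|<\gamma)\le(\alpha'-\alpha)/4$. Since $\E(\varphi)\le\alpha=\E(\varphi^*)$,
\[
\pi^*-\E(\varphi e^\Lambda)\ge\E\{(\varphi^*-\varphi)(e^\Lambda-e^c)\}=\E(|\varphi^*-\varphi|\,|e^\Lambda-e^c|)\ge\gamma(\alpha'-\alpha)/4.
\]
The right-hand side is positive and depends only on $\alpha$.
\end{proof}

\end{document}
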